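\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathfrak V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mpq}{M^{p,q}_m}
\newcommand{\Lpq}{L^{p,q}_m}
\newcommand{\lpq}{\ell^{p,q}_m}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title{Operator windows for a single modulation space}
\author{Claude}
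\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhao characterized the operator windows that give equivalent norms on all the modulation spaces $\Mpq$, $1\le p,q\le\infty$, at once. We study the same problem for a single space, with $0<p,q\le\infty$. For $p\le2$ and $q\le p'$ we characterize the windows for each moderate weight. Without weights, they form the operator-valued modulation space with exponents $p$ and $\min(p,q)$. For all exponents we find the optimal necessary and the optimal sufficient mixed-norm conditions on the window. Outside the above range we prove that no size condition characterizes the unweighted window class, and that the problem contains the $\Lambda(p)$-set problem.
\end{abstract}

\maketitle

\section{Introduction}

Modulation spaces go back to Feichtinger \cite{F} and are the basic function spaces of time-frequency analysis \cite{G}. They measure a distribution by the size of its short-time Fourier transform (STFT)
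\[
V_gf(z)=\lan f,\pi(z)g\ran,\qquad \pi(z)g(t)=e^{2\pi it\cdot\xi}g(t-x),\qquad z=(x,\xi)\in\R^{2d}.
\]
Fix a continuous, even, submultiplicative weight $v$ on $\R^{2d}$. Let $\cM_v$ be the set of continuous $v$-moderate weights, and put $g_0(t)=2^{d/4}e^{-\pi|t|^2}$. For $0<p,q\le\infty$ and $m\in\cM_v$, the space $\Mpq$ consists of the $f\in(M^1_v)^*$ for which $\|f\|_{\Mpq}=\|V_{g_0}f\|_{\Lpq}$ is finite. The $L^p$ norm is taken first, in the variable $x$.

Skrettingland \cite{S} replaced the window $g_0$ by an operator $S$, and the STFT by the $L^2(\R^d)$-valued function $\V_Sf(z)=S\pi(z)^*f$. He proved that
\begin{equation}\label{equiv}
\|\V_Sf\|_{\Lpq}\sim\|f\|_{\Mpq}\qquad\text{for all }f\in\Mpq
\end{equation}
if $p,q\ge1$ and $S^*$ is a nonzero nuclear operator from $L^2$ into $M^1_v$. Function windows correspond to the rank-one operators $S=g_0\otimes g=\lan\cdot,g\ran g_0$, for which $\|\V_Sf(z)\|_{L^2}=|V_gf(z)|$. Guo and Zhao \cite{GZ} introduced the classes
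\[
\cB^v_{r,s}=\{S\in\cL(M^1_v,L^2):\ \|\V_Sg_0\|_{L^{r,s}_v}<\infty\},
\]
so that $g_0\otimes g\in\cB^v_{r,s}$ exactly when $g\in M^{r,s}_v$. Their main result is the following.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorem 1.2]{GZ})\textbf{.} A nonzero $S\in\cL(L^2)$ satisfies \eqref{equiv} for all $1\le p,q\le\infty$ and all $m\in\cM_v$ if and only if $S\in\cB^v_{1,1}$.
\medskip

D\"orfler, Luef, McNulty and Skrettingland \cite{DLMS} later described the same class through the STFT of $S$ with itself. Both results concern all exponents at once. For a single space, \cite[Theorem 1.1]{GZ} settles the case of $L^2$. For other exponents the best results that we know are sufficient conditions on function windows. The closest one is due to Toft.

\medskip
\noindent\textbf{Theorem B} (\cite[Section 3]{T})\textbf{.} Let $1\le p,q\le\infty$, $r=\min(p,p',q,q')$, and let $v$ have polynomial growth. Then \eqref{equiv} holds for $S=g_0\otimes g$ whenever $0\ne g\in M^r_v$.
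\medskip

In the quasi-Banach range, windows in $M^r_v$ with $r=\min(1,p,q)$ are allowed, see \cite{Ra,TPT}.

We ask which operators satisfy \eqref{equiv} for \emph{one} given triple $(p,q,m)$. Let $\cH_0$ be the linear span of the functions $\pi(z)g_0$, and define
\[
\cW^{p,q}_m=\{S\in\cL(M^1_v,L^2):\ \|\V_Sf\|_{\Lpq}\lesssim\|f\|_{\Mpq}\text{ for }f\in\cH_0\}.
\]
On the lattice $\Lambda=\frac12\Z^{2d}$ put $c_S(\mu)=\|\V_Sg_0(\mu)\|_{L^2}$. Let $\cQ^{p,q}_m$ be the class of those $S\in\cL(M^1_v,L^2)$ for which
\begin{equation}\label{Q}
\big\|(c_S^2*|a|^2)^{1/2}\big\|_{\lpq(\Lambda)}\lesssim\|a\|_{\lpq(\Lambda)}\qquad\text{for all sequences }a.
\end{equation}
We call a class of operators \emph{solid} if, together with $T$, it contains every $S\in\cL(M^1_v,L^2)$ with $\|\V_Sg_0(z)\|_{L^2}\le\|\V_Tg_0(z)\|_{L^2}$ for all $z$. Thus $\cB^v_{r,s}$ and $\cQ^{p,q}_m$ are solid. We set $p'=\infty$ for $p\le1$, and
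\[
\cR=\{(p,q):\ 0<p\le2,\ 0<q\le p'\}.
\]
The amalgam norm below, and the meaning of $\V_Sf$ when $S$ and $f$ are both rough, are explained in Section 2.

\begin{theorem}\label{main}
Let $0<p,q\le\infty$, $m\in\cM_v$ and $0\ne S\in\cL(M^1_v,L^2)$. Consider the statements:
\begin{enumerate}
\item $\|\V_Sf\|_{\Lpq}\sim\|f\|_{\Mpq}$ for all $f\in\Mpq$;
\item $S\in\cW^{p,q}_m$;
\item $S\in\cQ^{p,q}_m$;
\item $\|\V_Sf\|_{W(L^2,\lpq)}\sim\|f\|_{\Mpq}$ for all $f\in\Mpq$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$, and $\cQ^{p,q}_m$ is the smallest solid class containing $\cW^{p,q}_m$. If $(p,q)\in\cR$, all four statements are equivalent.
\end{theorem}

Condition \eqref{Q} concerns a positive convolution operator, and it can be made explicit. When $m\equiv1$ we take $v\equiv1$ and omit the weights.

\begin{theorem}\label{explicit}
Let $(p,q)\in\cR$.
\begin{enumerate}
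\item We have $\cW^{p,q}=\cB_{p,\min(p,q)}$.
\item If $q\le p$, or if $v(\cdot,0)$ is unbounded, then $\bigcap_{m\in\cM_v}\cW^{p,q}_m=\cB^v_{p,\min(p,q)}$.
\item If $p\le q$ and $m$ depends only on $\xi$, then $S\in\cW^{p,q}_m$ if and only if convolution with $b_S(l)=\sum_kc_S(k,l)^p$ is bounded on $\ell^{q/p}_{m^p}(\frac12\Z^d)$.
\item For every $m\in\cM_v$, we have $S\in\cW^{p,p}_m$ if and only if
\[
\sup_{w\in\R^{2d}}m(w)^{-1}\|\V_S(\pi(w)g_0)\|_{L^p_m}<\infty.
\]
\end{enumerate}
\end{theorem}

If $v(\cdot,0)$ is bounded, each $m\in\cM_v$ is equivalent to $m(0,\xi)$. So (2) and (3) together cover every $v$.

One would like a description of the same kind for all exponents. The next theorem gives the best possible mixed-norm conditions in the whole range, and shows that such a description does not exist outside $\cR$.

\begin{theorem}\label{sharp}
Let $0<p,q,r,s\le\infty$.
\begin{enumerate}
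\item $\cB_{r,s}\subset\cW^{p,q}$ if and only if $r\le\min(p,p',q')$ and $s\le\min(p,p',q)$. These conditions are necessary even for rank-one operators. They imply $\cB^v_{r,s}\subset\cW^{p,q}_m$ for every $v$ and every $m\in\cM_v$.
\item $\cW^{p,q}\subset\cB_{r,s}$ if and only if $r\ge\min(p,2)$ and $s\ge\min(p,q,2)$.
\item $\cW^{p,q}$ is solid if and only if $(p,q)\in\cR$.
\end{enumerate}
\end{theorem}

We do not obtain an explicit description of $\cW^{p,q}$ outside $\cR$. The following result indicates what it would have to contain.

\begin{theorem}\label{lambda}
Let $0<p,q\le\infty$, $r=\min(p,2)$, $u=\max(p,q)$ and $E\subset\Z^d$. Put $g_b=\sum_{k\in E}b_kg_0(\cdot-k)$. Then the two statements below are equivalent:
\begin{enumerate}
\item $g_0\otimes g_b\in\cW^{p,q}$ for every $b\in\ell^r(E)$;
\item $\|\sum_{k\in E}b_ke^{2\pi ik\cdot\xi}\|_{L^u([0,1]^d)}\lesssim\|b\|_{\ell^r}$ for all finitely supported $b$.
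\end{enumerate}
\end{theorem}

On $\cR$, statement (2) always holds by the Hausdorff--Young inequality. For $p\ge2$ and $2<u<\infty$, it says that $E$ is a $\Lambda(u)$ set in the sense of Rudin \cite{Ru}.

\begin{remark}
For $0<r\le2$, the theorems show that a nonzero $S$ satisfies \eqref{equiv} for all $r\le p,q\le r'$ and all $m\in\cM_v$ if and only if $S\in\cB^v_{r,r}$. Theorem A is the case $r=1$. The results also improve Theorem B for function windows. For example, the windows of $M^{2,1}$ are exactly the nonzero elements of $M^{2,1}$, and every nonzero $g\in M^{1,2}$ is a window for $M^{2,\infty}$. In both cases Theorem B requires $g\in M^1$. For $2<p=q<\infty$, Proposition \ref{lorentz} replaces the exponent $p'$ by an optimal Lorentz condition.
\end{remark}

\begin{remark}
Our starting point is that $\V_Sf$ is locally a superposition of Fourier series with coefficients of size $c_S(\mu)|a(\nu-\mu)|$, where $a$ denotes the Gabor coefficients of $f$. Products of this form also govern the modulation and amalgam norms of Wigner distributions in the work of Cordero and Nicola \cite{CN} and of Guo, Chen, Fan and Zhao \cite{GCFZ}. Khinchin's inequality is applied in \cite{GZ} to the window, whereas we apply it to $f$. For regular function windows, the equivalence in Theorem \ref{main}(4) is contained in \cite{TPT}.
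\end{remark}

Section 2 contains the tools. Theorems \ref{main} and \ref{explicit} are proved in Section 3, and Theorems \ref{sharp} and \ref{lambda} in Section 4.

We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The constant may depend on $d$, the exponents and the weights. In estimates for a fixed $S$ it may also depend on $S$. It never depends on $f$ or $a$.

\section{Preliminaries}

\subsection{Time-frequency tools}
For $z=(x,\xi)$ and $w=(y,\eta)$ put $\sigma(z,w)=y\cdot\xi-x\cdot\eta$. The operators $\pi(z)\pi(w)$ and $\pi(z)^*$ are unimodular multiples of $\pi(z+w)$ and $\pi(-z)$, and
\begin{equation}\label{comm}
\pi(z)\pi(w)=e^{2\pi i\sigma(z,w)}\pi(w)\pi(z).
\end{equation}
Recall that $1/v\lesssim m\lesssim v$ and $1\le v(z)\le Ce^{C|z|}$, and that $\pi(z)$ has norm $\lesssim v(z)$ on $M^1_v$. We use the dual window constructed by Gr\"ochenig and Lyubarskii \cite{GL}.

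\begin{lemma}\label{dual}
There is a function $\gamma$ with $|V_{g_0}\gamma(z)|\lesssim e^{-\pi|z|^2/4}$ such that
\[
f=\sum_{\la\in\Lambda}V_\gamma f(\la)\pi(\la)g_0 .
\]
The series converges in norm for $f$ in $L^2$ or in $M^1_v$, and weak$^*$ for $f\in(M^1_v)^*$.
\end{lemma}

\begin{proof}
Let $d=1$. By \cite[Section 3.2]{GL} there is an entire function $\Sigma$ with simple zeros exactly on $2\Z+2i\Z$ and $|\Sigma(\zeta)|\lesssim e^{\pi|\zeta|^2/8}$. Let the Bargmann transform of $\gamma$ be a suitable multiple of $\Sigma(\zeta)/\zeta$. Then the decay estimate and the Wexler--Raz relations hold, which gives the expansion in $L^2$. For $d>1$ take tensor products. Since $\gamma\in M^1_v$, the remaining assertions follow from \cite[Section 12.2]{G}.
\end{proof}

Put $Q_\nu=\nu+[-\frac14,\frac14]^{2d}$ and $\Gamma(\nu)=e^{-|\nu|^2/4}$ for $\nu\in\Lambda$. Since $|V_\gamma\gamma|\le|V_\gamma g_0|*|V_{g_0}\gamma|\lesssim e^{-\pi|\cdot|^2/8}$, we have
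\begin{equation}\label{decay}
|\lan\pi(z)g,\pi(w)h\ran|\lesssim\Gamma(\nu-\la)\qquad(z\in Q_\nu,\ w\in Q_\la,\ g,h\in\{g_0,\gamma\}).
\end{equation}

For $f\in(M^1_v)^*$ let $f_N=\sum_{|\la|\le N}V_\gamma f(\la)\pi(\la)g_0$. For $S\in\cL(M^1_v,L^2)$ we define
\[
\V_Sf=\lim_{N\to\infty}\V_Sf_N\qquad\text{in }L^2_{\rm loc}(\R^{2d};L^2)
\]
whenever the limit exists. Its existence is part of statements (1) and (4) of Theorem \ref{main}. This agrees almost everywhere with the usual definition if $f\in M^1_v$, if $f\in L^2$ and $S\in\cL(L^2)$, or if $S^*\in\cL(L^2,M^1_v)$. Indeed, in these cases $\V_Sf_N(z)\to S\pi(z)^*f$ weakly for every $z$.

\subsection{Function spaces}
We write $\nu=(\nu_1,\nu_2)$, and call a set $\{\nu\in\Lambda:\nu_2=l\}$ a \emph{row}. In $\lpq=\lpq(\Lambda)$ the $\ell^p$ norm is taken first, along the rows. Throughout,
\[
\rho=\min(1,p,q).
\]
The functional $\|\cdot\|^\rho_{\lpq}$ is subadditive, and translation by $\tau$ has norm $\lesssim v(\tau)$. Hence
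\begin{equation}\label{gamma}
\|\Gamma*a\|_{\lpq}\lesssim\|a\|_{\lpq}.
\end{equation}
For a function $F$ on $\R^{2d}$ with values in a Hilbert space, put
\[
[F]_{\alpha,\beta}(\nu)=\|F\|_{L^{\alpha,\beta}(Q_\nu)},\qquad[F]_\alpha=[F]_{\alpha,\alpha},\qquad\|F\|_{W(L^2,\lpq)}=\|[F]_2\|_{\lpq}.
\]

\begin{lemma}\label{amalgam}
If $\alpha\ge p$ and $\beta\ge\max(p,q)$, then
\[
\|[F]_\rho\|_{\lpq}\lesssim\|F\|_{\Lpq}\lesssim\|[F]_{\alpha,\beta}\|_{\lpq}.
\]
\end{lemma}

\begin{proof}
Let $h(\nu,\eta)=m(\nu)\|F(\nu+(y,\eta))\|_{L^p_y}$, where $y,\eta\in[-\frac14,\frac14]^d$. For each $\nu_2$, the inequalities of Minkowski and H\"older give
\[
\big\|\|h\|_{L^\rho_\eta}\big\|_{\ell^p_{\nu_1}}\lesssim\big\|\|h\|_{\ell^p_{\nu_1}}\big\|_{L^q_\eta}\lesssim\big\|\|h\|_{L^\beta_\eta}\big\|_{\ell^p_{\nu_1}}.
\]
Take the $\ell^q$ norm in $\nu_2$. The middle term becomes equivalent to $\|F\|_{\Lpq}$, because $m\sim m(\nu)$ on $Q_\nu$. For the outer terms, use H\"older's inequality in $y$.
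\end{proof}

\begin{lemma}\label{mean}
Let $H$ be a Hilbert space, $T\in\cL(M^1_v,H)$ and $F(z)=\|T\pi(z)^*g_0\|_H$. With constants independent of $T$, we have on $\Lambda$
\[
F|_\Lambda\lesssim[F]_\rho,\qquad[F]_\infty\lesssim\Gamma*(F|_\Lambda).
\]
Consequently $\|F\|_{\Lpq}\sim\|F|_\Lambda\|_{\lpq}\sim\|[F]_\infty\|_{\lpq}$. The same holds for $F=|V_{g_0}f|$ with $f\in(M^1_v)^*$.
\end{lemma}

\begin{proof}
Choose a unit vector $h$ with $\lan Tg_0,h\ran=\|Tg_0\|$. Then $|\lan T\pi(z)g_0,h\ran|=e^{-\pi|z|^2/2}|\Phi(x+i\xi)|$ with $\Phi$ entire. Since $|\Phi|^\rho$ is subharmonic, $F(0)\lesssim[F]_\rho(0)$. Applying this to $T\pi(-\nu)$ gives the first inequality. For the second, expand $\pi(-z)g_0$ by Lemma \ref{dual} and use \eqref{decay}. The norm equivalences follow from Lemma \ref{amalgam} and \eqref{gamma}. For $|V_{g_0}f|$, take $T=\lan\cdot,f\ran$ and replace $z$ by $-z$ in the two pointwise inequalities.
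\end{proof}

In particular, $S\in\cB^v_{r,s}$ if and only if $c_S\in\ell^{r,s}_v$. Expanding $\pi(\la)\gamma$ by Lemma \ref{dual} gives $|V_\gamma f|\lesssim\Gamma*|V_{g_0}f|$ on $\Lambda$. Also $|V_{g_0}\sum a(\la)\pi(\la)g_0|\lesssim\Gamma*|a|$ on $\Lambda$. Thus we recover the standard bounds (see \cite{GS})
\begin{equation}\label{gabor}
\|V_\gamma f|_\Lambda\|_{\lpq}\lesssim\|f\|_{\Mpq},\qquad\Big\|\sum_\la a(\la)\pi(\la)g_0\Big\|_{\Mpq}\lesssim\|a\|_{\lpq}.
\end{equation}

\subsection{Inequalities of Young, Hausdorff--Young and Khinchin}
For a sequence $c\ge0$ on $\Lambda$ define
\[
G^c_{r,s}a(\nu)=\big\|\big(c(\mu)a(\nu-\mu)\big)_{\mu\in\Lambda}\big\|_{\ell^{r,s}},\qquad G^ca=G^c_{2,2}a=(c^2*|a|^2)^{1/2}.
\]
This quantity does not increase when $r$ or $s$ increases. We omit the superscript when $c=c_S$. Thus \eqref{Q} says that $G$ is bounded on $\lpq$. By monotone convergence, it suffices to check this on finitely supported sequences.

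\begin{lemma}\label{young}
If $r\le p$ and $s\le\min(p,q)$, then $\|G^c_{r,s}a\|_{\lpq}\lesssim\|c\|_{\ell^{r,s}_v}\|a\|_{\lpq}$.
\end{lemma}

\begin{proof}
Since $m(\nu)\lesssim v(\mu)m(\nu-\mu)$, we may assume $m=v=1$. As $r,s\le p$, Minkowski's inequality gives
\[
\|G^c_{r,s}a(\cdot,\nu_2)\|_{\ell^p}\le\Big\|\|c(\cdot,\mu_2)\|_{\ell^r}\|a(\cdot,\nu_2-\mu_2)\|_{\ell^p}\Big\|_{\ell^s_{\mu_2}}.
\]
Take the $\ell^q$ norm in $\nu_2$ and use Minkowski's inequality again, now with $s\le q$.
\end{proof}

\begin{lemma}\label{HY}
Let $2\le\alpha\le\beta\le\infty$, and let $(b_\mu)_{\mu\in\Lambda}$ be a finitely supported sequence in a Hilbert space. Then, uniformly in $\tau\in\Lambda$,
\[
\Big\|\sum_\mu b_\mu e^{2\pi i\sigma(z,\mu)}\Big\|_{L^{\alpha,\beta}(Q_\tau)}\lesssim\|b\|_{\ell^{\beta',\alpha'}}.
\]
\end{lemma}

\begin{proof}
We have $\sigma(z,\mu)=\mu_1\cdot\xi-\mu_2\cdot x$, so the sum is a Fourier series of period $2$ in each variable. The Hausdorff--Young inequality holds for Hilbert space coefficients, by interpolation between Parseval's identity and the triangle inequality. Apply it in $x$. Then interchange the $L^\beta_\xi$ and $\ell^{\alpha'}_{\mu_2}$ norms, which is allowed since $\alpha'\le\beta$, and apply it in $\xi$.
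\end{proof}

Finally, we need the Khinchin--Kahane inequality (see \cite[Chapter 4]{LT}). If $\ep_j$ are independent random signs and $x_j$ are finitely many vectors in a Hilbert space, then
\begin{equation}\label{KK}
\E\Big\|\sum_j\ep_jx_j\Big\|^t\sim\Big(\sum_j\|x_j\|^2\Big)^{t/2}\qquad(0<t<\infty).
\end{equation}

\section{Characterizations of the window class}

\subsection{A local Fourier expansion}

\begin{proposition}\label{local}
Let $S\in\cL(M^1_v,L^2)$, let $a$ be finitely supported, and put $f=\sum_\la a(\la)\pi(\la)g_0$. For $2\le\alpha\le\beta\le\infty$,
\begin{equation}\label{locest}
[\V_Sf]_{\alpha,\beta}\lesssim\Gamma*G_{\beta',\alpha'}a.
\end{equation}
In particular, with $\alpha=\max(p,2)$ and $\beta=\max(p,q,2)$,
\begin{equation}\label{upper}
\|\V_Sf\|_{\Lpq}\lesssim\|G_{\beta',\alpha'}a\|_{\lpq}.
\end{equation}
\end{proposition}

\begin{proof}
Expand $\pi(z)^*\pi(\la)g_0$ by Lemma \ref{dual} and apply $S$. This gives the absolutely convergent series
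\begin{equation}\label{double}
\V_Sf(z)=\sum_{\la,\mu}a(\la)\lan\pi(\la)g_0,\pi(z)\pi(-\mu)\gamma\ran\,s_\mu,\qquad s_\mu=S\pi(-\mu)g_0,
\end{equation}
where $\|s_\mu\|_{L^2}=c_S(\mu)$. Put $\nu=\la+\mu$. By \eqref{comm},
\[
\lan\pi(\la)g_0,\pi(z)\pi(-\mu)\gamma\ran=\omega_{\mu,\nu}\,e^{2\pi i\sigma(z,\mu)}\lan\pi(\nu)g_0,\pi(z)\gamma\ran,
\]
where $|\omega_{\mu,\nu}|=1$ and $\omega_{\mu,\nu}$ does not depend on $z$. Therefore
\begin{equation}\label{series}
\V_Sf(z)=\sum_\nu\lan\pi(\nu)g_0,\pi(z)\gamma\ran P_\nu(z),\quad
P_\nu(z)=\sum_\mu\omega_{\mu,\nu}\,a(\nu-\mu)s_\mu e^{2\pi i\sigma(z,\mu)}.
\end{equation}
By \eqref{decay},
\begin{equation}\label{pieces}
[\V_Sf]_{\alpha,\beta}(\tau)\lesssim\sum_\nu\Gamma(\tau-\nu)\|P_\nu\|_{L^{\alpha,\beta}(Q_\tau)}.
\end{equation}
Lemma \ref{HY} now gives \eqref{locest}. Then \eqref{upper} follows from Lemma \ref{amalgam} and \eqref{gamma}.
\end{proof}

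\subsection{The necessary condition and the lower bound}

\begin{proposition}\label{nec}
If $\|[\V_Sf]_\rho\|_{\lpq}\lesssim\|f\|_{\Mpq}$ for $f\in\cH_0$, then $S\in\cQ^{p,q}_m$.
\end{proposition}

\begin{proof}
Let $a$ be finitely supported. Define $T\varphi=(a(\la)S\pi(\la)\varphi)_\la\in\ell^2(\Lambda;L^2)$. The function $F$ of Lemma \ref{mean} satisfies
\[
F(z)^2=\sum_\la|a(\la)|^2\|\V_S(\pi(\la)g_0)(z)\|_{L^2}^2,\qquad F|_\Lambda=Ga.
\]
Put $f^\ep=\sum_\la\ep_\la a(\la)\pi(\la)g_0$ with random signs $\ep_\la$. By Lemma \ref{mean} and \eqref{KK},
\[
Ga(\nu)^\rho\lesssim\int_{Q_\nu}F^\rho\,dz\lesssim\E\,[\V_Sf^\ep]_\rho(\nu)^\rho .
\]
The triangle inequality in the Banach space $\ell^{p/\rho,q/\rho}_{m^\rho}$, the hypothesis and \eqref{gabor} yield
\[
\|Ga\|_{\lpq}^\rho\lesssim\E\,\|[\V_Sf^\ep]_\rho\|_{\lpq}^\rho\lesssim\E\,\|f^\ep\|_{\Mpq}^\rho\lesssim\|a\|^\rho_{\lpq}.\qedhere
\]
\end{proof}

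\begin{proposition}\label{lower}
Let $0\ne S\in\cQ^{p,q}_m$ and $f\in\Mpq$. Then $\V_Sf$ exists, and
\[
\|f\|_{\Mpq}\sim\|[\V_Sf]_\rho\|_{\lpq}\sim\|[\V_Sf]_2\|_{\lpq}.
\]
\end{proposition}

\begin{proof}
Let $a=V_\gamma f|_\Lambda$. By \eqref{Q} and \eqref{gabor}, $Ga\in\lpq$. In particular $Ga$ is bounded by a multiple of $v$. For $N>M$, \eqref{locest} gives
\[
[\V_S(f_N-f_M)]_2\lesssim\Gamma*G(a\chi_{\{|\la|>M\}}).
\]
By dominated convergence, the right side tends to zero at each lattice point as $M\to\infty$. So $\V_Sf$ exists. Both $[\V_Sf_N]_2$ and $[\V_Sf]_2$ are $\lesssim\Gamma*Ga$, and hence
\begin{equation}\label{L2up}
\|[\V_Sf]_\rho\|_{\lpq}\lesssim\|[\V_Sf]_2\|_{\lpq}\lesssim\|f\|_{\Mpq}.
\end{equation}

Since $S\ne0$, there is $\la_0\in\Lambda$ such that $\varphi=\pi(\la_0)g_0$ satisfies $S\varphi\ne0$. Let $\psi=\pi(\la)g_0$. Moyal's identity \cite[Theorem 3.2.1]{G} shows that
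\[
\lan f_N,\psi\ran\varphi=\int_{\R^{2d}}\overline{V_\varphi\psi(z)}\,\pi(z)^*f_N\,dz,
\]
and the right side is a Bochner integral in $M^1_v$. Apply $S$ and use \eqref{decay} to get
\[
|V_{g_0}f_N(\la)|\,\|S\varphi\|_{L^2}\lesssim(\Gamma*[\V_Sf_N]_1)(\la-\la_0).
\]
By dominated convergence, this holds with $f$ in place of $f_N$. Lemma \ref{mean} and \eqref{gamma} then give $\|f\|_{\Mpq}\lesssim\|[\V_Sf]_1\|_{\lpq}$.

Choose $\theta\in(0,1]$ with $1=\theta/\rho+(1-\theta)/2$. H\"older's inequality on each cube and then in $\lpq$, followed by \eqref{L2up}, gives
\[
\|f\|_{\Mpq}\lesssim\|[\V_Sf]_\rho\|_{\lpq}^\theta\|[\V_Sf]_2\|_{\lpq}^{1-\theta}\lesssim\|[\V_Sf]_\rho\|_{\lpq}^\theta\|f\|_{\Mpq}^{1-\theta}.
\]
Since $\|f\|_{\Mpq}$ is finite, the last factor can be absorbed.
\end{proof}

\subsection{The range $\cR$}
For $q>2$, the operator in \eqref{upper} is larger than $G$. The next lemma closes this gap by reducing to sequences with at most one nonzero entry in each row.

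\begin{lemma}\label{convex}
Let $p\le\min(2,q)$. If $\|Ga\|_{\lpq}\le K\|a\|_{\lpq}$ for all $a$, then $\|G_{p,2}a\|_{\lpq}\le K\|a\|_{\lpq}$ for all finitely supported $a$.
\end{lemma}

\begin{proof}
For finitely supported $b\ge0$ put $\Psi(b)=\|G_{p,2}(b^{1/p})\|^p_{\lpq}$. This is the norm in $\ell^{1,q/p}_{m^p}$ of the sequence
\[
\nu\mapsto\Big\|\sum_{\mu_1}c_S(\mu)^p\,b(\nu-\mu)\Big\|_{\ell^{2/p}_{\mu_2}}.
\]
Since $2/p\ge1$ and $q/p\ge1$, the function $\Psi$ is convex.

Let $b=|a|^p$ and $B_l=\sum_kb(k,l)m(k,l)^p$. In each row with $B_l>0$ pick a random point $(k_l,l)$, where $k_l=k$ with probability $b(k,l)m(k,l)^p/B_l$. Let $\tilde b$ take the value $B_l\,m(k_l,l)^{-p}$ at $(k_l,l)$ and vanish elsewhere. Then $\E\tilde b=b$ and $\|\tilde b^{1/p}\|_{\lpq}=\|a\|_{\lpq}$. As $\tilde b$ has at most one nonzero entry in each row, $G_{p,2}(\tilde b^{1/p})=G(\tilde b^{1/p})$. By Jensen's inequality,
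\[
\Psi(b)\le\E\,\Psi(\tilde b)\le K^p\|a\|_{\lpq}^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(3)$ follow from Proposition \ref{nec}, using Lemma \ref{amalgam} and $[\,\cdot\,]_\rho\lesssim[\,\cdot\,]_2$ respectively. Proposition \ref{lower} gives $(3)\Rightarrow(4)$.

Assume (2). Then (3) holds, so by Proposition \ref{lower} and Lemma \ref{amalgam}, $\V_Sf$ exists and satisfies the lower bound in (1). A subsequence of $\V_Sf_N$ converges almost everywhere. Fatou's lemma and \eqref{gabor} give
\begin{equation}\label{fatou}
\|\V_Sf\|_{\Lpq}\le\sup_N\|\V_Sf_N\|_{\Lpq}\lesssim\|f\|_{\Mpq}.
\end{equation}
This proves $(2)\Rightarrow(1)$. For $f\in\cH_0$ we have $\V_Sf_N\to\V_Sf$ pointwise, whatever $S$ is. So the same argument shows that (2) follows once $\|\V_Sf\|_{\Lpq}\lesssim\|a\|_{\lpq}$ is known for the finite sums of Proposition \ref{local}.

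Now let $(p,q)\in\cR$ and assume (3). In \eqref{upper} we have $\alpha=2$. If $q\le2$, then also $\beta=2$, and \eqref{Q} gives (2). If $q>2$, then $\beta'=q'\ge p$, so $G_{\beta',2}a\le G_{p,2}a$. In this case Lemma \ref{convex} gives (2).

It remains to prove the statement on solid classes, for arbitrary $p$ and $q$. Given $S\in\cQ^{p,q}_m$, we construct $D\in\cW^{p,q}_m$ with $\|\V_Sg_0(z)\|_{L^2}\lesssim\|\V_Dg_0(z)\|_{L^2}$ for all $z$. Put $c=\Gamma*c_S$, so that $c\lesssim v$. By Minkowski's inequality $G^ca\le\Gamma*Ga$, and hence $G^c$ is bounded on $\lpq$. Take an orthonormal system $(e_\mu)_{\mu\in\Lambda}$ in $L^2$ and define
\[
Df=\sum_\mu c(\mu)V_{g_0}f(-\mu)\,e_\mu .
\]
Then $D\in\cL(M^1_v,L^2)$ by Lemma \ref{mean}, and
\[
\|\V_Df(z)\|_{L^2}^2=\sum_\mu c(\mu)^2|V_{g_0}f(z-\mu)|^2 .
\]
Thus $[\V_Df]_\infty\le G^c([V_{g_0}f]_\infty)$. Lemmas \ref{amalgam} and \ref{mean} show that $D\in\cW^{p,q}_m$. For $f=g_0$ and $z\in Q_\nu$, the term $\mu=\nu$ and Lemma \ref{mean} give
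\[
\|\V_Dg_0(z)\|_{L^2}\gtrsim c(\nu)\gtrsim\|\V_Sg_0(z)\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Explicit forms of the convolution condition}
Lemma \ref{young} gives, for all exponents and all $m\in\cM_v$,
\begin{equation}\label{BQ}
\cB^v_{\min(p,2),\min(p,q,2)}\subset\cQ^{p,q}_m.
\end{equation}

\begin{lemma}\label{rows}
Let $p\le\min(2,q)$ and let $m$ depend only on $\xi$. Then $S\in\cQ^{p,q}_m$ if and only if convolution with $b_S$ is bounded on $\ell^{q/p}_{m^p}(\frac12\Z^d)$.
\end{lemma}

\begin{proof}
With $A(l)=\sum_k|a(k,l)|^p$ we have
\[
\sum_{\nu_1}Ga(\nu)^p\le\sum_{\nu_1}G_{p,p}a(\nu)^p=(b_S*A)(\nu_2),
\]
which proves sufficiency. Conversely, let $A\ge0$ be finitely supported and let $K\subset\Lambda$ be finite. Take $a=\sum_lA(l)^{1/p}\delta_{(k_l,l)}$, with the $k_l$ so far apart that the sets $(k_l,l)+K$ are disjoint. Then
\[
\sum_{\nu_1}Ga(\nu)^p\ge(b_K*A)(\nu_2),\qquad b_K(l)=\sum_k(c_S\chi_K)(k,l)^p.
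\]
Moreover $\|a\|_{\lpq}^p=\|A\|_{\ell^{q/p}_{m^p}}$. Apply \eqref{Q} and let $K$ increase to $\Lambda$.
\end{proof}

\begin{proposition}\label{unweighted}
For $0<p,q\le\infty$ we have $\cQ^{p,q}=\cB_{\min(p,2),\min(p,q,2)}$.
\end{proposition}

\begin{proof}
One inclusion is \eqref{BQ}. Let $S\in\cQ^{p,q}$. There are four cases.

If $q\le p\le2$, the choice $a=\delta_0$ gives $c_S\in\ell^{p,q}$.

If $p\le\min(2,q)$, then convolution with $b_S\ge0$ is bounded on $\ell^{q/p}$ by Lemma \ref{rows}. Testing on characteristic functions of large balls gives $b_S\in\ell^1$, that is, $c_S\in\ell^{p,p}$.

If $q\le2<p$, let $a$ be the characteristic function of $\{|\nu_1|\le2N,\ \nu_2=0\}$. For $|\nu_1|\le N$ we have $Ga(\nu)^2\ge\sum_{|\mu_1|\le N}c_S(\mu_1,\nu_2)^2$. Letting $N\to\infty$ in \eqref{Q} gives $c_S\in\ell^{2,q}$.

If $p,q>2$, let $a$ be the characteristic function of $\{|\nu|\le2N\}$. For $|\nu|\le N$ we have $Ga(\nu)^2\ge\sum_{|\mu|\le N}c_S(\mu)^2$, and we obtain $c_S\in\ell^{2,2}$.
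\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Theorem \ref{main} we may replace $\cW$ by $\cQ$. Then (1) and (3) follow from Proposition \ref{unweighted} and Lemma \ref{rows}.

The condition in (4) is necessary because $\|\pi(w)g_0\|_{M^p_m}\lesssim m(w)$. It is sufficient because $p\le2$ and Lemma \ref{mean}, applied to $T=S\pi(\la)$, give
\[
\|Ga\|^p_{\ell^p_m}\le\sum_\la|a(\la)|^p\sum_\nu c_S(\nu-\la)^pm(\nu)^p\lesssim\sum_\la|a(\la)|^p\|\V_S(\pi(\la)g_0)\|_{L^p_m}^p .
\]

In (2), one inclusion is \eqref{BQ}. For the other we find a single weight $m$ with $\cQ^{p,q}_m\subset\cB^v_{p,\min(p,q)}$. If $q\le p$, take $m=v$ and $a=\delta_0$.

Let $p<q$ and let $v(\cdot,0)$ be unbounded. Enumerate $\frac12\Z^d$ as $l_1,l_2,\dots$. Choose $z_j=(k_j,l_j)\in\Lambda$ inductively so that
\[
v(z_j-z_i)\ge j\quad\text{and}\quad|z_j-z_i|\ge j\qquad(i<j).
\]
This is possible since $v((k,l_j)-z_i)\ge v(k,0)/v(z_i-(0,l_j))$. Put $m(z)=\inf_jv(z-z_j)$. This weight is $v$-moderate. It is continuous because $v(z-z_j)\to\infty$ locally uniformly in $z$.

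Fix a finite set $K\subset\Lambda$. For $i\ne j$ we have $v(z_j+\mu-z_i)\ge j/v(\mu)$. Hence there is $J$ such that the sets $z_j+K$, $j\ge J$, are disjoint and
\[
m(z_j+\mu)=v(\mu)\qquad(\mu\in K,\ j\ge J).
\]
Let $a$ be the characteristic function of $\{z_j:\ j\ge J,\ |l_j|\le2N\}$, so that $\|a\|_{\lpq}\lesssim N^{d/q}$. Let $N$ be large. Apart from a number of exceptions that does not grow with $N$, each row $l$ with $|l|\le N$ contains, for every $\mu\in K$, a point $z_j+\mu$ with $a(z_j)=1$. These points are distinct, and at $z_j+\mu$ we have $m\,Ga\ge v(\mu)c_S(\mu)$. Therefore
\[
\|Ga\|_{\lpq}\gtrsim N^{d/q}\|c_S\chi_K\|_{\ell^p_v}
\]
for all large $N$, with a constant independent of $K$. So $S\in\cQ^{p,q}_m$ implies $c_S\in\ell^p_v$.
\end{proof}

\begin{remark}
For a positive operator $T\in\cL(L^2)$, the Cohen's class distribution $Q_Tf(z)=\lan T\pi(z)^*f,\pi(z)^*f\ran$ equals $\|\V_{\sqrt T}f(z)\|_{L^2}^2$. Our theorems therefore also apply to the norms defined by $\sqrt{Q_Tf}$ in \cite{S,GZ}. For instance, let $T\neq0$ and $(p,q)\in\cR$. Then $\|\sqrt{Q_Tf}\|_{L^{p,q}}\sim\|f\|_{M^{p,q}}$ on $L^2\cap M^{p,q}$ if and only if $\sqrt{Q_Tg_0}\in L^{p,\min(p,q)}$.
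\end{remark}

\section{The window class for general exponents}

\subsection{Sharp embeddings}
For $g\in L^2$, let $K(g)\in[0,\infty]$ be the best constant in the inequality $\|V_gf\|_{L^{p,q}}\le K(g)\|f\|_{M^{p,q}}$, $f\in\cH_0$. The functional $K$ is homogeneous and satisfies a quasi-triangle inequality. By Fatou's lemma it is lower semicontinuous on $L^2$. Baire's theorem therefore gives the following principle.
\begin{itemize}
\item[(B)] Let $b\mapsto g_b$ be a bounded linear map from a quasi-Banach space $X$ into $L^2$. If $K(g_b)<\infty$ for all $b\in X$, then $K(g_b)\lesssim\|b\|_X$.
\end{itemize}

The next lemma gives necessary conditions that depend on cancellation in $g$.

\begin{lemma}\label{test}
Let $u=\max(p,q)$. For $g\in L^2$,
\[
\|g\|_{L^p(\R^d)}+\|\hat g\|_{L^u([-1,1]^d)}\lesssim K(g).
\]
\end{lemma}

\begin{proof}
As in \eqref{fatou}, we have $\|V_gf\|_{L^{p,q}}\lesssim K(g)\|f\|_{M^{p,q}}$ for all Schwartz functions $f$. For $0<\ep\le1$ and $\theta\in\{0,1\}$ put
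\[
h_\ep(t)=\ep^{-d}e^{-\pi|t|^2/\ep^2},\qquad f_{\ep,\theta}(t)=e^{-\pi\ep^2|t|^2}e^{\pi i\theta\ep|t|^2}.
\]
Changes of variables give
\begin{align*}
V_gh_\ep(x,\eta/\ep)&=\int e^{-\pi|t|^2}\,\overline{g(\ep t-x)}\,e^{-2\pi i\eta\cdot t}\,dt,\\
|V_gf_{\ep,\theta}(y/\ep,\xi)|&=\Big|\int e^{-\pi|y+\ep t|^2}e^{\pi i\theta\ep|t|^2}\,\overline{g(t)}\,e^{-2\pi i(\xi-\theta y)\cdot t}\,dt\Big|.
\end{align*}
For $g=g_0$, integration by parts shows that these functions decrease rapidly in $(x,\eta)$ and in $(y,\xi)$, uniformly in $\ep$. Hence, for any exponents $r$ and $s$,
\begin{equation}\label{norms}
\|h_\ep\|_{M^{r,s}}\lesssim\ep^{-d/s},\qquad\|f_{\ep,\theta}\|_{M^{r,s}}\lesssim\ep^{-d/r}.
\end{equation}
It follows that for general $g$ the two functions have $L^{p,q}$ norm $\lesssim K(g)$, in the variables $(x,\eta)$ and $(y,\xi)$ respectively.

As $\ep\to0$, they converge in $L^2_{\rm loc}$ to $\overline{g(-x)}e^{-\pi|\eta|^2}$ and $e^{-\pi|y|^2}|\hat g(\theta y-\xi)|$. For the first this follows from the continuity of translations in $L^2$, and for the second from Plancherel's theorem. By Fatou's lemma along a subsequence,
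\[
\|g\|_{L^p}\lesssim K(g),\qquad\big\|e^{-\pi|y|^2}\hat g(\theta y-\xi)\big\|_{L^{p,q}}\lesssim K(g).
\]
The choice $\theta=0$ bounds $\|\hat g\|_{L^q}$. The choice $\theta=1$, with $\xi$ and $y-\xi$ restricted to $[-1,1]^d$, bounds $\|\hat g\|_{L^p([-1,1]^d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Recall that $M^{r_1,s_1}\subset M^{r,s}$ if and only if $r_1\le r$ and $s_1\le s$. The same is true of the classes $\cB_{r,s}$, by Lemma \ref{mean} in one direction and by rank-one operators in the other. Since $\cB_{r,s}$ is solid, Theorem \ref{main} shows that it contains $\cW^{p,q}$ if and only if it contains $\cQ^{p,q}$. Thus (2) follows from Proposition \ref{unweighted}.

Assume that $r\le\min(p,p',q')$ and $s\le\min(p,p',q)$. The exponents in \eqref{upper} are $\beta'=\min(p',q',2)$ and $\alpha'=\min(p',2)$. Since $\min(p,p')\le2$, we have $r\le\beta'$ and $s\le\alpha'$. For $S\in\cB^v_{r,s}$, Lemma \ref{young} gives
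\[
\|\V_Sf\|_{\Lpq}\lesssim\|G_{r,s}a\|_{\lpq}\lesssim\|c_S\|_{\ell^{r,s}_v}\|a\|_{\lpq}.
\]
Hence $S\in\cW^{p,q}_m$.

Conversely, assume that $g_0\otimes g\in\cW^{p,q}$ for all $g\in M^{r,s}$. By (2) we have $r\le\min(p,2)$ and $s\le\min(p,q,2)$. In particular $M^{r,s}$ embeds in $L^2$. Now (B) and Lemma \ref{test} give
\[
\|g\|_{L^p}+\|\hat g\|_{L^u([-1,1]^d)}\lesssim\|g\|_{M^{r,s}}.
\]
Take $g=h_\ep$ and $g=f_{\ep,0}$, note that $\hat f_{\ep,0}=h_\ep$, and use \eqref{norms}. We get
\[
\ep^{-d(1-1/p)}\lesssim\ep^{-d/s},\qquad\ep^{-d(1-1/u)}\lesssim\ep^{-d/r}\qquad(0<\ep\le1).
\]
So $s\le p'$ and $r\le u'=\min(p',q')$. This proves (1).

By Theorem \ref{main}, $\cW^{p,q}$ is solid if and only if it equals $\cQ^{p,q}$, and this holds on $\cR$. Outside $\cR$, either $p>2$ and $p'<2$, or $p\le2$ and $q'<p$. In both cases $\min(p,p',q')<\min(p,2)$. Then (1) and Proposition \ref{unweighted} show that $\cQ^{p,q}\not\subset\cW^{p,q}$.
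\end{proof}

\subsection{Connection with $\Lambda(p)$ sets}

\begin{proof}[Proof of Theorem \ref{lambda}]
The map $b\mapsto g_b$ is bounded from $\ell^r(E)$ into $L^2$, and $\hat g_b(\xi)=g_0(\xi)\sum_kb_ke^{-2\pi ik\cdot\xi}$. So $(1)\Rightarrow(2)$ follows from (B) and Lemma \ref{test}.

Assume (2). Let $b\in\ell^r(E)$, and let $f$, $a$, $\alpha$, $\beta$ be as in \eqref{upper}. Then $V_{g_b}f$ has the form \eqref{double}, with $g_0$ in place of $\gamma$. The coefficients are $s_\mu=\overline{b_k}$ for $\mu=(-k,0)$, $k\in E$, and $s_\mu=0$ otherwise. Hence \eqref{series} and \eqref{pieces} hold, where now $P_\nu$ depends only on $\xi$ and has frequencies in $-E$.

Put $c(\mu)=|s_\mu|$ and $s=\min(r,q)$. We use (2) if $u>2$, and Parseval's identity if $u\le2$, to obtain
\[
\|P_\nu\|_{L^{\alpha,\beta}(Q_\tau)}\lesssim G^c_{r,s}a(\nu).
\]
Lemmas \ref{amalgam} and \ref{young} give $\|V_{g_b}f\|_{L^{p,q}}\lesssim\|b\|_{\ell^r}\|a\|_{\ell^{p,q}}$, which proves (1).
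\end{proof}

\subsection{The optimal rearrangement invariant condition}
For $2<p=q<\infty$, the class $\cB_{p',p'}$ can be enlarged if we leave the Lebesgue scale. Write $c^*(1)\ge c^*(2)\ge\cdots$ for the decreasing rearrangement of $|c|$. Let $\ell^{(p',p)}$ be the Lorentz space defined by $\sum_nn^{p-2}c^*(n)^p<\infty$. It strictly contains $\ell^{p'}$. We call a quasi-Banach space $X$ of sequences on $\Lambda$ \emph{rearrangement invariant} if $c\in X$ and $b^*\le c^*$ imply $b\in X$ and $\|b\|_X\le\|c\|_X$.

We use two classical results from \cite[Chapter XII, Sections 5 and 6]{Z}. Paley's inequality states that
\begin{equation}\label{paley}
\Big\|\sum_nb_n\phi_n\Big\|_{L^p}^p\lesssim\sum_nn^{p-2}|b_n|^p\qquad(2<p<\infty)
\end{equation}
for every uniformly bounded orthonormal system $(\phi_n)$. By \eqref{KK}, applied to coordinates, it extends to Hilbert space coefficients. The theorem of Hardy and Littlewood states that, for $b_n$ decreasing to zero, $\sum_nb_n\cos nt\in L^p(0,\pi)$ if and only if $\sum_nn^{p-2}b_n^p<\infty$.

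\begin{proposition}\label{lorentz}
Let $2<p<\infty$, and let $X$ be rearrangement invariant. Then the implication $c_S\in X\Rightarrow S\in\cW^{p,p}$ holds for all $S\in\cL(M^1,L^2)$ if and only if $X\subset\ell^{(p',p)}$.
\end{proposition}

\begin{proof}
Let $c_S\in\ell^{(p',p)}$, and enumerate its support as $\mu^1,\mu^2,\dots$ so that $c_S(\mu^n)=c_S^*(n)$. Apply \eqref{paley} to the polynomials $P_\nu$ of \eqref{series}, using this same enumeration for every $\nu$. By \eqref{pieces} and \eqref{gamma},
\[
\|\V_Sf\|_{L^p}^p\lesssim\sum_\nu\sum_nn^{p-2}c_S^*(n)^p|a(\nu-\mu^n)|^p=\|a\|_{\ell^p}^p\sum_nn^{p-2}c_S^*(n)^p.
\]
Hence $S\in\cW^{p,p}$.

Conversely, assume the implication. Let $b$ be the decreasing rearrangement of an element of $X$, which is a bounded sequence. With $e_1=(1,0,\dots,0)$, put
\[
g=\sum_{n\ge1}b_ng_0(\cdot-ne_1)\in M^\infty,\qquad S=g_0\otimes g.
\]
By \eqref{decay}, $c_S\lesssim\Gamma*c$, where $c(-ne_1,0)=b_n$ and $c$ vanishes elsewhere. Translations are isometries of $X$ and $\Gamma$ decays rapidly, so $c_S\in X$. Thus $S\in\cW^{p,p}\subset\cB_{2,2}$, and $g\in L^2$. Since $\hat g(\xi)=g_0(\xi)\sum_nb_ne^{-2\pi in\xi_1}$, we get $b\in\ell^2$. Lemma \ref{test} then shows that this Fourier series lies in $L^p(0,1)$. The Hardy--Littlewood theorem gives $\sum_nn^{p-2}b_n^p<\infty$.
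\end{proof}

\end{document}
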